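\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\domega}{\,\mathrm{d}\omega}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\As}{[\sigma]_{A_\infty(\omega)}}
\newcommand{\Aw}{[\omega]_{A_\infty(\sigma)}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Elementary proofs of two-weight inequalities]{Elementary proofs of the
H\"anninen--Verbitsky two-weight inequalities for positive dyadic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

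\begin{abstract}
H\"anninen and Verbitsky proved three results on the
$L^p(\sigma)\to L^q(\omega)$ boundedness of positive dyadic operators for
$1<p<\infty$ and $0<q<p$. We give short proofs of all three, in full generality
and with explicit constants:
\begin{itemize}
\item Their integral characterization for summation operators under the
$A_\infty$ assumption follows from one test function and one chain of
inequalities. The same chain serves for $q\geq1$ and, reversed, for $q<1$.
\item Their sufficient condition and their necessary condition for maximal
operators each follow from one selection of principal cubes.
\item Their reduction of a summation operator to two maximal operators follows
from a pointwise bound and the product rule for differences.
\end{itemize}
The proofs rely only on H\"older's inequality, its usual converse, and the dyadic
maximal inequality. The duality and factorization theory of discrete
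Littlewood--Paley spaces is not needed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Notation}
\noindent
{\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c p{0.8\textwidth}}
$\sigma,\omega$ & Locally finite Borel measures on $\br^d$.\\
$\cd$ & The dyadic cubes $Q$ with $\sigma(Q)>0$ and $\omega(Q)>0$.\\
$\lambda$ & A family $\{\lambda_Q\}_{Q\in\cd}$ of non-negative reals.\\
$p,q,r$ & Exponents with $1<p<\infty$, $0<q<p$, and $\frac1r=\frac1q-\frac1p$.\\
$s'$ & The conjugate exponent $\frac{s}{s-1}$.\\
$w_Q$ & The ratio $\omega(Q)/\sigma(Q)$.\\
$\av{f}^\mu_Q$ & The average $\frac{1}{\mu(Q)}\int_Q|f|\dmu$, for
 $\mu\in\{\sigma,\omega\}$.\\
$M^\mu f$ & The maximal function $\sup_Q\av{f}^\mu_Q1_Q$.\\
$T_\lambda(f\sigma)$ & The sum $\sum_Q\lambda_Q\av{f}^\sigma_Q1_Q$.\\
$M_\lambda(f\sigma)$ & The supremum $\sup_Q\lambda_Q\av{f}^\sigma_Q1_Q$.\\
$\rho_Q$ & The function $\sup_{R\subseteq Q}\lambda_R1_R$.\\
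$\Lambda^{\sup}_{\gamma,Q}$ & The number
 $(\av{\rho_Q^\gamma}^\omega_Q)^{1/\gamma}$.\\
$\Lambda_Q$ & The number
 $\frac{1}{\omega(Q)}\sum_{R\subseteq Q}\lambda_R\omega(R)$.
\end{tabular}}
\smallskip

The symbols $\norm{T_\lambda}$ and $\norm{M_\lambda}$, without a subscript, stand
for the $L^p(\sigma)\to L^q(\omega)$ norms, which may be infinite.

All cubes are taken from $\cd$. As in \cite{HV2}, the remaining dyadic cubes are
discarded from the outset, since they do not affect these norms. We assume that
$\cd$ is not empty.

\section{Introduction}

This article concerns the inequality
\begin{equation}\label{eq:main}
\norm{T(f\sigma)}_{L^q(\omega)}\leq C\norm{f}_{L^p(\sigma)},
\qquad f\in L^p(\sigma),
\end{equation}
for the summation operator $T=T_\lambda$ and the maximal operator $T=M_\lambda$,
when $q<p$. The dyadic Riesz potentials and fractional maximal operators are the
basic examples.

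For $T_\lambda$ and $q>1$, inequality \eqref{eq:main} is equivalent to two Wolff
potential conditions, by work of Cascante, Ortega, and Verbitsky
\cite{COV04,COV06} and of Tanaka \cite{Tanaka}. It is also equivalent to the
sequential testing conditions of H\"anninen, Hyt\"onen, and Li \cite{HHL}, which
Gon\c{c}alves and Lorist \cite{GL} have recently carried over to filtered spaces.
For $T_\lambda$ and $q<1$, the criteria in \cite{HV2} involve a choice of
auxiliary coefficients. For $M_\lambda$, the criterion in \cite{V92} involves all
subcollections of cubes.

H\"anninen and Verbitsky \cite{HV} added three results to this picture: nearly
matching integral conditions for $M_\lambda$, a characterization for $T_\lambda$
by a single integral under the $A_\infty$ assumption, and an equivalence between
the inequality for $T_\lambda$ and two maximal inequalities. Each of their proofs
passes through Verbitsky's duality theory \cite{V96} for the discrete
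Littlewood--Paley spaces. The $A_\infty$ characterization uses, in addition, the
factorization theorem of Cohn and Verbitsky \cite{CV} and a description of the
multipliers between classes of Carleson sequences.

We prove the three results without these tools. The main simplification is in the
$A_\infty$ characterization (Proposition \ref{prop:ainfty}). There the second
measure can be removed before the operator is considered: the $L^q(\omega)$ norm
of $\sum_Qa_Q1_Q$ is comparable to the $L^q(\sigma)$ norm of
$\sum_Qa_Qw_Q^{1/q}1_Q$, by telescoping and H\"older's inequality. What remains is
a problem for one measure, and an explicit test function solves it.

Section \ref{sec:statements} states the results and recalls how they were first
proved. Section \ref{sec:prelim} collects three standard lemmas. Section
\ref{sec:proofs} contains the proofs, each followed by an account of the ideas it
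borrows.

\section{Statements of results}\label{sec:statements}

The propositions below are Propositions 2.1, 2.2, and 2.3 of \cite{HV}, with the
implicit constants made explicit. References to \cite{HV} follow the numbering of
the arXiv version.

\subsection{Integral conditions for maximal operators}
Two kinds of characterization of \eqref{eq:main} for $M_\lambda$ preceded
\cite{HV}:
\begin{itemize}
\item an integral bound that is uniform over the subcollections of $\cd$, due to
Verbitsky \cite[Theorem 2]{V92};
\item a bound that is uniform over the linearizations of the supremum, as in
H\"anninen, Hyt\"onen, and Li \cite[Theorem 5.2]{HHL}.
\end{itemize}
The next result requires no such uniformity. In exchange, the local integrability
exponent is $q$ in the sufficient condition and any $\gamma<q$ in the necessary
one.

\begin{proposition}[Integral conditions for maximal operators]\label{prop:scale}
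Let $1<p<\infty$ and $0<q<p$.
\begin{enumerate}[label=(\roman*)]
\item (Sufficiency) We have
\[
\norm{M_\lambda}\leq 5^{\frac1q}p'\Big(\int\sup_Q w_Q^{\frac{q}{p-q}}\lambda_Q^q
(\Lambda^{\sup}_{q,Q})^{\frac{q^2}{p-q}}1_Q\domega\Big)^{\frac1r}.
\]
\item (Necessity) For every $\gamma\in(0,q)$, we have
\[
\Big(\int\sup_Q w_Q^{\frac{q}{p-q}}(\Lambda^{\sup}_{\gamma,Q})^{r}1_Q
\domega\Big)^{\frac1r}
\leq 2^{\frac1p+\frac1q}\Big(\frac{q}{q-\gamma}\Big)^{\frac1\gamma}
\norm{M_\lambda}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}
In \cite{HV}, the inequality is first dualized into an estimate over all Carleson
sequences. Part (i) then uses the norm equivalence \cite[Proposition 2.2]{COV04}
and two Carleson embeddings. Part (ii) uses a duality formula of \cite{V96} for
exponents below one. Here both parts are proved by estimating
$M_\lambda(f\sigma)$ directly.
\end{remark}

\subsection{Summation operators under the $A_\infty$ assumption}
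The Fujii--Wilson characteristic of $\omega$ with respect to $\sigma$ is
\begin{equation}\label{eq:FW}
\Aw:=\sup_R\frac{1}{\omega(R)}\int\sup_{Q\subseteq R}w_Q1_Q\dsigma,
\end{equation}
and $\As$ is obtained by exchanging the measures. Both are at least $1$, and
neither is changed by our omission of null cubes. Set
\[
I:=\Big\lVert\sum_Q\lambda_Qw_Q^{1/q}1_Q\Big\rVert_{L^r(\sigma)},\qquad
I^*:=\Big\lVert\sum_Q\lambda_Qw_Q^{1/p}1_Q\Big\rVert_{L^r(\omega)}.
\]
Conditions of this form had appeared earlier in two settings:
\begin{itemize}
\item for $M_\lambda$ under an $A_\infty$ assumption, with a supremum in place of
the sum \cite{V92};
\item for $T_\lambda$ with $\sigma=\omega$ (see \cite{V17} and the introduction of
\cite{HV2}).
\end{itemize}

\begin{proposition}[$A_\infty$ characterization]\label{prop:ainfty}
Let $1<p<\infty$ and $0<q<p$. Suppose that $\As$ and $\Aw$ are finite.
\begin{itemize}
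\item If $q\leq1$, then
\begin{equation}\label{eq:small}
\frac{q^2}{r}\Aw^{-\frac{1-q}{q}}I\leq\norm{T_\lambda}
\leq\frac{p'}{q}\As^{\frac{1-q}{q}}I.
\end{equation}
\item If $q>1$, then
\begin{align}
\frac1r\As^{-\frac{q-1}{q}}I&\leq\norm{T_\lambda}
\leq p'q\,\Aw^{\frac{q-1}{q}}I,\label{eq:large}\\
\frac1r\Aw^{-\frac1p}I^*&\leq\norm{T_\lambda}
\leq p'q\,\As^{\frac1p}I^*.\label{eq:dual}
\end{align}
\end{itemize}
\end{proposition}

\begin{remark}
The powers of the characteristics are those of \cite{HV}. Each inequality needs
only the characteristic that appears in it to be finite. The measures may be
non-doubling, have atoms, or be mutually singular.
\end{remark}

\subsection{Summation operators in terms of maximal operators}
For $q>1$, the following criterion can be used in place of the potential
conditions of \cite{COV06,Tanaka}.

\begin{proposition}[Reduction to two maximal operators]\label{prop:connection}
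Let $1<q<p<\infty$, and put
\begin{align*}
N&:=\norm{M_{\{\Lambda_Q\}}(\,\cdot\,\sigma)}_{L^p(\sigma)\to L^q(\omega)},\\
N^*&:=\norm{M_{\{w_Q\Lambda_Q\}}(\,\cdot\,\omega)}
_{L^{q'}(\omega)\to L^{p'}(\sigma)}.
\end{align*}
Then
\[
\max\Big\{\frac{N}{p'q'},\frac{N^*}{pq}\Big\}\leq\norm{T_\lambda}
\leq p'q\,(N+N^*).
\]
\end{proposition}

\begin{remark}
The proof in \cite{HV} goes through two lemmas that restate the inequalities in
terms of sequences, and through Littlewood--Paley duality. The proof below is a
direct form of that argument, in which these steps are not needed. It does not
use the hypothesis $q<p$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The maximal inequality}
The following case of Doob's inequality is the only result beyond basic
integration theory that we use without proof.

\begin{lemma}[Dyadic maximal inequality]\label{lem:doob}
For $1<s<\infty$ and $\mu\in\{\sigma,\omega\}$, we have
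$\norm{M^\mu f}_{L^s(\mu)}\leq s'\norm{f}_{L^s(\mu)}$.
\end{lemma}

\subsection{Telescoping}
Let $\cq\subseteq\cd$ be finite, and let all cubes in this subsection belong to
$\cq$. For a family $u=\{u_Q\}$, put $\Delta u_Q:=u_Q-u_{\hat Q}$. Here $\hat Q$
is the smallest cube of $\cq$ that strictly contains $Q$, and $u_{\hat Q}:=0$ if
there is no such cube. Call $u$ \emph{increasing} if $\Delta u_Q\geq0$ for all
$Q$. The cubes containing a given point form a chain, so every increasing family
satisfies
\begin{equation}\label{eq:tele}
u_Q=\sum_{R\supseteq Q}\Delta u_R\qquad\text{and}\qquad
\sup_Qu_Q1_Q=\sum_R\Delta u_R1_R.
\end{equation}

\begin{lemma}[Powers of a sum]\label{lem:power}
Let $a_Q>0$ for $Q\in\cq$. Put $A:=\sum_Qa_Q1_Q$ and
$A_Q:=\sum_{R\supseteq Q}a_R$. Then
\[
A^s\leq s\sum_Qa_QA_Q^{s-1}1_Q\qquad\text{for } s\geq1,
\]
and the reverse inequality holds for $0<s\leq1$.
\end{lemma}

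\begin{proof}
By \eqref{eq:tele}, we have $A^s=\sum_Q\Delta(A_Q^s)1_Q$, where
$\Delta(A_Q^s)=\int_{A_Q-a_Q}^{A_Q}st^{s-1}\,\mathrm{d}t$. The integrand is at
most $sA_Q^{s-1}$ if $s\geq1$, and at least $sA_Q^{s-1}$ if $s\leq1$.
\end{proof}

This lemma is well known; see, for instance, \cite[Section 2.3]{HV2}.

\subsection{Principal cubes}
The next construction goes back to Muckenhoupt and Wheeden \cite{MW}. We need it
only for Proposition \ref{prop:scale}.

\begin{lemma}[Principal cubes]\label{lem:principal}
Let $\cq\subseteq\cd$ be finite, and let $h_Q>0$ for $Q\in\cq$. There is a
subcollection $\cf\subseteq\cq$ such that
\begin{enumerate}[label=(\alph*)]
\item every $Q\in\cq$ is contained in some $F\in\cf$ with $h_Q\leq2h_F$;
\item $\sum_{F\in\cf}h_F1_F\leq2\sup_{Q\in\cq}h_Q1_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through $\cq$ from larger cubes to smaller ones. Select $Q$ unless some
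previously selected $F\supsetneq Q$ has $h_Q\leq2h_F$. Then (a) holds. Along the
selected cubes that contain a given point, $h_F$ more than doubles at each step,
which gives (b).
\end{proof}

\subsection{Truncation and symmetry}
Restrict $\lambda$ to finite collections that increase to $\cd$. By monotone
convergence, every norm and integral involving $\lambda$ in Section
\ref{sec:statements} is the increasing limit of its truncated versions. We may
therefore \emph{assume from now on that $\lambda$ is finitely supported and not
identically zero}.

For $f,g\geq0$, we have
\begin{equation}\label{eq:form}
\int g\,T_\lambda(f\sigma)\domega
=\sum_Q\lambda_Q\omega(Q)\av{f}^\sigma_Q\av{g}^\omega_Q
=\int f\,T_{\{w_Q\lambda_Q\}}(g\omega)\dsigma.
\end{equation}
Hence, for $q>1$, the norm $\norm{T_\lambda}$ is invariant under the substitution
\begin{equation}\label{eq:swap}
(\sigma,\omega,p,q,\lambda_Q)\longmapsto(\omega,\sigma,q',p',w_Q\lambda_Q).
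\end{equation}
This substitution fixes $r$, and it sends $w_Q$ to $w_Q^{-1}$ and $\Lambda_Q$ to
$w_Q\Lambda_Q$. It therefore sends $I$ to $I^*$ and $N$ to $N^*$.

\section{Proofs of results}\label{sec:proofs}

\subsection{Integral conditions for maximal operators}

\begin{proof}[Proof of Proposition \ref{prop:scale}(i)]
Put
\[
m_Q:=w_Q(\Lambda^{\sup}_{q,Q})^q=\frac{1}{\sigma(Q)}\int\rho_Q^q\domega,
\qquad J:=\int\sup_Q\lambda_Q^qm_Q^{\frac{q}{p-q}}1_Q\domega.
\]
Thus $J\in(0,\infty)$ is the integral in the statement. Normalize $f$ by
$p'\norm{f}_{L^p(\sigma)}=J^{1/p}$, so that $\int(M^\sigma f)^p\dsigma\leq J$.

By the definition of $J$, the cubes with $(\av{f}^\sigma_Q)^{p-q}\leq m_Q$
contribute at most $J$ to $\int M_\lambda(f\sigma)^q\domega$. Let $\cq$ consist of
the other cubes in the support of $\lambda$, and apply Lemma \ref{lem:principal}
with $h_Q:=(\av{f}^\sigma_Q)^p$. By (a),
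\[
\sup_{Q\in\cq}\big(\lambda_Q\av{f}^\sigma_Q\big)^q1_Q
\leq2\sum_{F\in\cf}(\av{f}^\sigma_F)^q\rho_F^q.
\]
Since $m_F<(\av{f}^\sigma_F)^{p-q}$ for $F\in\cf$, property (b) shows that the
$\omega$-integral of the right-hand side is
\[
2\sum_{F\in\cf}(\av{f}^\sigma_F)^qm_F\sigma(F)\leq2\sum_{F\in\cf}h_F\sigma(F)
\leq4\int(M^\sigma f)^p\dsigma\leq4J.
\]
Altogether, $\norm{M_\lambda(f\sigma)}_{L^q(\omega)}\leq(5J)^{1/q}
=5^{1/q}p'J^{1/r}\norm{f}_{L^p(\sigma)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}(ii)]
Put $h_Q:=(w_Q^{1/p}\Lambda^{\sup}_{\gamma,Q})^r$, so that the integrand in the
statement is $\sup_Qh_Q1_Q$. By monotone convergence, it is enough to bound
\[
K:=\int\sup_{Q\in\cq}h_Q1_Q\domega\in(0,\infty)
\]
for each finite non-empty collection $\cq$ of cubes with $h_Q>0$. Take $\cf$ from
Lemma \ref{lem:principal}, and define
\[
f:=\sup_{F\in\cf}a_F1_F,\qquad a_F:=(w_Fh_F)^{1/p}.
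\]
By (b), we have
$\norm{f}_{L^p(\sigma)}^p\leq\sum_Fa_F^p\sigma(F)=\sum_Fh_F\omega(F)\leq2K$.

Let $g:=M_\lambda(f\sigma)$ and $F\in\cf$. Since $\av{f}^\sigma_R\geq a_F$ for all
$R\subseteq F$, we have $g\geq a_F\rho_F$. Therefore
\[
(\av{g^\gamma}^\omega_F)^{\frac1\gamma}\geq a_F\Lambda^{\sup}_{\gamma,F}
=h_F^{\frac1p+\frac1r}=h_F^{\frac1q}.
\]
Now (a), followed by Lemma \ref{lem:doob} with $s=q/\gamma$, gives
\[
K\leq2\int\big(M^\omega(g^\gamma)\big)^{\frac q\gamma}\domega
\leq2\Big(\frac{q}{q-\gamma}\Big)^{\frac q\gamma}\norm{M_\lambda}^q
(2K)^{\frac qp}.
\]
Divide by $K^{q/p}$ and take $q$th roots.
\end{proof}

\begin{remark}
Part (i) adapts Sawyer's argument for two-weight maximal inequalities
\cite{Sawyer}, after the cubes with small averages have been set aside. In part
(ii), the use of the maximal inequality in $L^{q/\gamma}(\omega)$ comes from
\cite[Lemma 4.2]{HV}. Testing along a sparse family of cubes is the idea behind
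the sequential conditions of \cite{HHL}.
\end{remark}

\subsection{Summation operators under the $A_\infty$ assumption}
The first lemma replaces $\omega$ by $\sigma$. The second treats the resulting
operator.

\begin{lemma}[Change of measure]\label{lem:change}
Suppose that $\As$ and $\Aw$ are finite. Let $\{a_Q\}$ be a finitely supported
family of non-negative reals, and put
\[
A:=\sum_Qa_Q1_Q,\qquad B:=\sum_Qa_Qw_Q^{1/q}1_Q.
\]
If $q\geq1$, then
\begin{equation}\label{eq:change}
\frac1q\As^{-\frac{q-1}{q}}\norm{B}_{L^q(\sigma)}\leq\norm{A}_{L^q(\omega)}
\leq q\,\Aw^{\frac{q-1}{q}}\norm{B}_{L^q(\sigma)}.
\end{equation}
If $0<q\leq1$, then both inequalities hold in the reverse direction.
\end{lemma}

\begin{proof}
Exchanging the measures and replacing $a_Q$ by $a_Qw_Q^{1/q}$ interchanges $A$ and
$B$. It is therefore enough to treat the right-hand inequality.

We may assume that $\cq:=\{Q:a_Q>0\}$ is not empty. Below, all cubes belong to
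$\cq$ and all integrals are over their union. Put
\[
A_Q:=\sum_{R\supseteq Q}a_R,\qquad G:=\sup_QA_Qw_Q^{1/q}1_Q.
\]
On this union, $A$, $B$, and $G$ are strictly positive simple functions. Apply
\eqref{eq:tele} to the increasing family $u_Q:=A_Q^q$. The first identity gives
$G^q\leq\sum_R\Delta u_R\sup_{Q\subseteq R}w_Q1_Q$. By \eqref{eq:FW} and the
second identity,
\begin{equation}\label{eq:G}
\int G^q\dsigma\leq\Aw\sum_R\Delta u_R\,\omega(R)=\Aw\int A^q\domega.
\end{equation}

Let $q\geq1$. We use, in this order, Lemma \ref{lem:power}, the bound
$A_Qw_Q^{1/q}\leq G$ on $Q$, H\"older's inequality, and \eqref{eq:G}:
\begin{equation}\label{eq:chain}
\begin{split}
\frac1q\norm{A}_{L^q(\omega)}^q
&\leq\sum_Qa_QA_Q^{q-1}\omega(Q)
=\int\sum_Qa_Qw_Q^{1/q}\big(A_Qw_Q^{1/q}\big)^{q-1}1_Q\dsigma\\
&\leq\int BG^{q-1}\dsigma\\
&\leq\norm{B}_{L^q(\sigma)}\norm{G}_{L^q(\sigma)}^{q-1}\\
&\leq\Aw^{\frac{q-1}{q}}\norm{B}_{L^q(\sigma)}\norm{A}_{L^q(\omega)}^{q-1}.
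\end{split}
\end{equation}
If $q<1$, all four inequalities in \eqref{eq:chain} reverse. For the first, this
is part of Lemma \ref{lem:power}. For the second and the fourth, it holds because
$t\mapsto t^{q-1}$ is decreasing. For the third, it is H\"older's inequality in
the form
\[
\int B^q\dsigma\leq\Big(\int BG^{q-1}\dsigma\Big)^q
\Big(\int G^q\dsigma\Big)^{1-q}.
\]
In both cases, dividing by $\norm{A}_{L^q(\omega)}^{q-1}\in(0,\infty)$ finishes
the proof.
\end{proof}

\begin{lemma}[One measure]\label{lem:one}
Let $b=\{b_Q\}$ be a non-zero, finitely supported family of non-negative reals,
and put $S:=\sum_Qb_Q1_Q$. Then
\[
\frac qr\norm{S}_{L^r(\sigma)}
\leq\norm{T_b(\,\cdot\,\sigma)}_{L^p(\sigma)\to L^q(\sigma)}
\leq p'\norm{S}_{L^r(\sigma)}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from $T_b(f\sigma)\leq S\cdot M^\sigma f$, H\"older's
inequality, and Lemma \ref{lem:doob}. For the lower bound, take
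$f:=S^{r/p}=S^{r/q-1}$. Since $S\geq\sum_{R\supseteq Q}b_R$ on $Q$, Lemma
\ref{lem:power} with $s=r/q>1$ gives
\[
T_b(f\sigma)\geq\sum_Qb_Q\Big(\sum_{R\supseteq Q}b_R\Big)^{\frac rq-1}1_Q
\geq\frac qrS^{\frac rq}.
\]
Hence $\norm{T_b(f\sigma)}_{L^q(\sigma)}\geq\frac qr\norm{S}_{L^r(\sigma)}^{r/q}
=\frac qr\norm{S}_{L^r(\sigma)}\norm{f}_{L^p(\sigma)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ainfty}]
Let $b_Q:=\lambda_Qw_Q^{1/q}$. By Lemma \ref{lem:one}, the
$L^p(\sigma)\to L^q(\sigma)$ norm of $T_b(\,\cdot\,\sigma)$ lies between
$\frac qrI$ and $p'I$. For $f\in L^p(\sigma)$, apply Lemma \ref{lem:change} with
$a_Q:=\lambda_Q\av{f}^\sigma_Q$, so that $A=T_\lambda(f\sigma)$ and
$B=T_b(f\sigma)$. Taking the supremum over $\norm{f}_{L^p(\sigma)}\leq1$ yields
\eqref{eq:small} and \eqref{eq:large}. The substitution \eqref{eq:swap} turns
\eqref{eq:large} into \eqref{eq:dual}.
\end{proof}

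\begin{remark}
For Lebesgue measure and a Muckenhoupt weight, comparisons like \eqref{eq:change}
are familiar, without the explicit constants, from the theory of weighted
Triebel--Lizorkin spaces (see Frazier and Jawerth \cite{FJ}). Estimate
\eqref{eq:G} is an instance of the multiplier estimate
\cite[Proposition 3.7]{HV}, and the idea of using the $A_\infty$ condition through
such an estimate comes from there. Expanding a power, applying H\"older's
inequality, and dividing is the scheme of the classical proof of Hardy's
inequality; compare \cite[Proposition 2.2]{COV04}. The equivalence in Lemma
\ref{lem:one} is known \cite{V17,HV}. Test functions that are powers of a
primitive are traditional for Hardy inequalities with $q<p$; see Sinnamon and
Stepanov \cite{SS} and, on trees, Kanjilal \cite{Kanjilal}.
\end{remark}

\subsection{Summation operators in terms of maximal operators}

\begin{proof}[Proof of Proposition \ref{prop:connection}]
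Let $f\in L^p(\sigma)$ and $g\in L^{q'}(\omega)$ be non-negative, and write
$f^*:=M^\sigma f$ and $g^*:=M^\omega g$.

\emph{The lower bound.} For $R\subseteq Q$, we have
$\av{f}^\sigma_Q\leq\av{f^*}^\sigma_R$. Hence
\[
\Lambda_Q\av{f}^\sigma_Q
\leq\frac{1}{\omega(Q)}\sum_{R\subseteq Q}\lambda_R\av{f^*}^\sigma_R\,\omega(R)
\leq\av{T_\lambda(f^*\sigma)}^\omega_Q.
\]
Thus $M_{\{\Lambda_Q\}}(f\sigma)\leq M^\omega(T_\lambda(f^*\sigma))$, and Lemma
\ref{lem:doob} gives $N\leq p'q'\norm{T_\lambda}$. By \eqref{eq:swap}, also
$N^*\leq pq\norm{T_\lambda}$.

\emph{The upper bound.} Let the cubes range over the support $\cq$ of $\lambda$,
and consider the increasing families
\[
u_Q:=\max_{R\supseteq Q}\av{f}^\sigma_R,\qquad
v_Q:=\max_{R\supseteq Q}\av{g}^\omega_R.
\]
We have $u_R\leq\av{f^*}^\sigma_R$ and, by \eqref{eq:tele},
$\sum_R\Delta u_R1_R\leq f^*$. The same holds with $v$, $g$, $\omega$ in place of
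$u$, $f$, $\sigma$. The product rule reads
\[
\Delta(uv)_R=u_R\Delta v_R+v_{\hat R}\Delta u_R\leq u_R\Delta v_R+v_R\Delta u_R.
\]
Starting from \eqref{eq:form}, and expanding $u_Qv_Q$ by \eqref{eq:tele}, we
obtain
\begin{align*}
\int g\,T_\lambda(f\sigma)\domega
&\leq\sum_Q\lambda_Q\omega(Q)u_Qv_Q=\sum_R\Lambda_R\,\omega(R)\,\Delta(uv)_R\\
&\leq\int\sum_R\Lambda_Ru_R\,\Delta v_R1_R\domega
+\int\sum_Rw_R\Lambda_Rv_R\,\Delta u_R1_R\dsigma\\
&\leq\int M_{\{\Lambda_Q\}}(f^*\sigma)\,g^*\domega
+\int M_{\{w_Q\Lambda_Q\}}(g^*\omega)\,f^*\dsigma\\
&\leq(N+N^*)\norm{f^*}_{L^p(\sigma)}\norm{g^*}_{L^{q'}(\omega)}.
\end{align*}
Lemma \ref{lem:doob} and the converse of H\"older's inequality now give
$\norm{T_\lambda}\leq p'q\,(N+N^*)$.
\end{proof}

\begin{remark}
The increments of the running maxima $u$ and $v$ are taken from the proof of
\cite[Lemma 3.5]{HV}. The two terms of the product rule correspond to the two
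orders of nesting in \cite[Subsection 4.3]{HV}.
\end{remark}

\end{document}
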